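\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\syn}{Syn}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{Generic bifurcations in almost all homogeneous coupled cell networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the admissible vector fields and the types of generic steady state bifurcation from synchrony for almost all homogeneous networks generated by $k\geq3$ asymmetric inputs. Such a network has a single strongly connected core, and we show that the only constraint on the dynamics of the core is invariance of the diagonal. Just four types of bifurcation occur. The proof rests on an analogue of Dixon's theorem: with probability tending to one, the monoid generated by $k\geq 3$ random maps acts absolutely irreducibly on the sum-zero vectors of its core. For $k=2$ this probability tends to $0.604\ldots$
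\end{abstract}

\section{Introduction}
A homogeneous coupled cell network $\cN$ with $k$ types of input is given by a set of cells $C=\{1,\dots,N\}$ and maps $\sigma_1,\dots,\sigma_k:C\to C$. It describes systems
\begin{equation}\label{sparse}
\dot x_c=f(x_c,x_{\sigma_1(c)},\dots,x_{\sigma_k(c)},\la),\qquad c\in C,
\end{equation}
with states $x_c$ in a finite dimensional real vector space $V$. Following Rink and Sanders \cite{RS14}, we enlarge this class to one that is closed under composition and Lie brackets. If $\Sigma$ is the monoid generated by the $\sigma_i$, then the \emph{admissible} vector fields are
\begin{equation}\label{adm}
\gamma_f(x,\la)_c=f\big((x_{\sigma(c)})_{\sigma\in\Sigma},\la\big),\qquad f:V^\Sigma\times\R\to V\ \text{smooth}.
\end{equation}
The basic problem is to find, from the network, the bifurcations that a fully synchronous steady state generically undergoes.

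These bifurcations are governed by the representation theory of $\Sigma$, see \cite{RS14,NRScm,Sch}. They have been computed for networks with three cells \cite{LG,ADS} and for feed-forward networks \cite{RS13,GNR}. Nijholt, Rink and Sanders \cite{NRS} showed that a so-called projection block may be identified to a point, and used this to treat a chain that is driven by a ring. All of these networks are small or very special, and we know of no result that covers a non-vanishing fraction of the networks with $N$ cells and $k\geq2$ inputs.

Let us therefore pick one of these $N^{kN}$ networks uniformly at random. We say that a property holds \emph{with high probability} (whp) if its probability tends to $1$ as $N\to\infty$, with $k\geq 2$ fixed. Put
\[
1-\nu=e^{-k\nu}\ \ (\nu>0),\qquad \eta=k(1-\nu),\qquad \alpha=\frac{\log2}{\log(1/\eta)},\qquad \beta=\frac{\log 2}{k-\log k}.
\]
Whp the network has a \emph{core}: a strongly connected set $B$ of about $\nu N$ cells that receives no outside input and influences every cell \cite{Gru}. The remaining cells form a feed-forward structure, apart from a few rings \cite{CD}. The core is larger than the image of each $\sigma_i$, so it is not a projection block. Still, it can be identified to a point. This gives a quotient network $\cN/B$, whose phase space is the space $\syn_B$ of states that are constant on $B$. Our main result is summarized below; the precise statements are theorems \ref{fields}, \ref{dich}, \ref{four} and corollary \ref{expo}.

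\begin{thr}\label{main0}
Let $k\geq3$. Whp the network has the following properties.
\begin{enumerate}
\item A smooth vector field $F$ is admissible if and only if each $F_c$ depends only on the cells that influence $c$, and $F$ restricts on $\syn_B$ to an admissible vector field of $\cN/B$. On the core, every vector field tangent to the diagonal is admissible.
\item A generic one-parameter bifurcation from synchrony either takes place within $\syn_B$, or is a simple transcritical or Hopf bifurcation in which all $N$ cells separate from each other.
\item For $V=\R$ there are four types of generic steady state bifurcation: a synchronous saddle node, the transcritical bifurcation of part 2, transcritical or pitchfork bifurcations in the rings, and a feed-forward cascade.
\item The fastest branch of a cascade grows like $|\la|^\theta$, where $N^{-\alpha-o(1)}\leq\theta\leq N^{-\beta+o(1)}$. If the $k$ direct couplings have the same sign, then $\theta=N^{-\alpha+o(1)}$.
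\end{enumerate}
\end{thr}

\noindent For $k=3$ we have $\nu\approx0.94$, $\alpha\approx0.40$ and $\beta\approx0.36$. Thus hidden symmetry places no further constraint on the part of a typical network that contains nearly all of its feedback, while the feed-forward part outside it amplifies very strongly. The reason for the first phenomenon is algebraic, see theorems \ref{rep} and \ref{two}.

\begin{thr}\label{main1}
Fix any field, and let $M_0$ be the space of formal linear combinations of cells of the core with coefficient sum zero. The probability that $\Sigma$ acts irreducibly on $M_0$ tends to $1$ if $k\geq3$, and to $\sqrt{1-\nu^2}=0.604\ldots$ if $k=2$.
\end{thr}

\noindent For random permutations, irreducibility over $\C$ follows from Dixon's theorem \cite{Dix}. For random maps, Cameron \cite{Cam} conjectured as an analogue that $\Sigma$ contains a constant map. This was proved by Berlinkov \cite{Ber} and Nicaud \cite{Nic}; see also \cite{CP}. Our result implies it, though without their quantitative bounds (remark \ref{sync}). Irreducibility of $M_0$ for given monoids is studied in \cite{SS}. Rodaro and Venturi \cite[Open Problem 7.22]{RV} ask whether a random automaton has no non-trivial balanced partition whp, and they expect that it is even irreducible. Taken literally this fails, since $B\neq C$. For the core, we show that both statements hold if $k\geq3$ and that both fail if $k=2$.

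Several ideas in the proof come from elsewhere. The use of the highest tree of one generator is due to Trahtman \cite{Tra}. Berlinkov \cite{Ber,Ber2} applied it to random maps, and generated many pairs of cells from one as we do in lemma \ref{bal}. Lemma \ref{supp} is a count of stopping sets, as in coding theory \cite{Di}. Lemma \ref{seen} combines a pinning argument, of the kind used for sparse random matrices \cite{CO}, with the invariance of controllability under feedback \cite{Won}.

Our bifurcation results concern the class \eqref{adm}. We make no claim about genericity within the smaller class \eqref{sparse}, and we do not classify the Hopf bifurcations of $\cN/B$.

Section 2 collects definitions and known facts on random networks. Section 3 contains the probabilistic work. In section 4 we describe the admissible vector fields, and in section 5 their bifurcations. Section 6 treats the case $k=2$.

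\section{Preliminaries}
A \emph{word} $w$ is a finite sequence of generators $\sigma_i$. We write $|w|$ for its length, and also write $w$ for its composition. For all $c$ and $i$ the network has an arrow from $\sigma_i(c)$ to $c$. The cells of $\Sigma(c)=\{\sigma(c):\sigma\in\Sigma\}$ are \emph{upstream} of $c$, and $c$ is \emph{downstream} of them. A partition of $C$ is \emph{balanced} if every $\sigma_i$ maps classes into classes.

\begin{defi}
A \emph{block} is a non-empty set of cells that every $\sigma_i$ maps into itself. A block $B$ that lies in all blocks is the \emph{core}, and cells outside it are \emph{transient}. The network is \emph{tame} if it has a core with $|B|>N/2+1$ and if, for every transient $c$, the set $\Sigma(c)\setminus B$ spans at most as many arrows as it has cells.
\end{defi}

\noindent In a tame network there is at most one cycle of transient cells upstream of any cell outside $B$. We call these cycles \emph{rings}, and the other transient cells \emph{plain}. Rings are disjoint, no ring is upstream of another, and a path that leaves a ring does not return to it. The admissible vector fields of $\cN/B$ are the restrictions to $\syn_B$ of those of $\cN$, see \cite{NRS}.

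\begin{thr}[{\cite{Gru}, \cite[Theorems 1--3]{CD}}]\label{cd}
Let $k\geq2$. Then $\nu>1/2$ and $\eta<1$. Whp the network is tame, $|B|=(\nu+o(1))N$, and the longest path of transient cells has length $(1+o(1))\log N/\log(1/\eta)$. The number of rings is asymptotically Poisson with mean $-\log(1-\eta)$.
\end{thr}

\noindent Unless stated otherwise, a GW tree is a Galton--Watson tree with Poisson(1) offspring. Let $\phi(z)=e^{z-1}$, and let $q_s=\phi^{s}(0)$ be the probability that generation $s$ is empty. Then $1-q_s\sim2/s$, see \cite{AN}. Since $\phi'=\phi$, generation $s$ has exactly one vertex with probability $q_1\cdots q_s$. The following two facts are standard moment computations.
\begin{itemize}
\item[(P1)] For fixed $\ell$, the empirical distribution of the trees formed by the preimages $w^{-1}(c)$, $|w|\leq\ell$, converges in probability. In the limit, each vertex has independent Poisson(1) numbers of children of each of the $k$ types. In particular $|w(C)|/N\to1-q_{|w|}$ for a fixed word $w$.
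\item[(P2)] Whp all fibers of $\sigma_i$ have at most $\log N$ cells and $\sum_c|\sigma_i^{-1}(c)|^2\leq3N$. Hence $|\sigma_i^{-1}(Y)|\leq\sqrt{3N|Y|}$ for all $Y\subset C$.
\end{itemize}

\begin{remk}
The steady states of \eqref{adm} are those of a system \eqref{sparse} with larger cells. For each $\sigma\neq\id$, write $\sigma=\sigma'\circ\sigma_i$ using a shortest word. Give cell $c$ the variables $y_{c,\id}=x_c$ and $y_{c,\sigma}$, with $\dot y_{c,\sigma}=y_{\sigma_i(c),\sigma'}-y_{c,\sigma}$ and $\dot x_c=f((y_{c,\sigma})_\sigma,\la)$. At a steady state $y_{c,\sigma}=x_{\sigma(c)}$. \hfill$\triangle$
\end{remk}

\section{The representation of a random monoid}
Fix a field, and let $M$ be the vector space with basis $\{\delta_c\}_{c\in C}$. The monoid acts by $\sigma\delta_c=\delta_{\sigma(c)}$. We write $\mu(c)$ for the coordinates of $\mu\in M$ and put $\mu(Y)=\sum_{c\in Y}\mu(c)$, so that $(w\mu)(Y)=\mu(w^{-1}(Y))$. The support of a subspace is the union of the supports of its elements. The space
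\[
M_0=\{\mu\in M:\supp\mu\subset B,\ \mu(B)=0\}
\]
is invariant. An invariant subspace is \emph{nilpotent} if all sufficiently long words annihilate it.

\begin{thr}\label{rep}
Let $k\geq2$. Whp every invariant subspace of $M$ is nilpotent or contains $M_0$. If $k\geq3$, then whp every non-zero invariant subspace contains $M_0$.
\end{thr}

\noindent We will show that a non-nilpotent subspace is too large to be missed by the highest cells of $\sigma_1$. This forces it to contain a difference $\delta_t-\delta_{t'}$, which in turn generates $M_0$. The first two lemmas say in what sense the subspace is large.

\begin{lem}\label{supp}
There is a constant $\varrho>0$ such that whp every non-zero invariant subspace $U$ with $U=\sum_i\sigma_iU$ has $|\supp U|>\varrho N$. If $k\geq3$, then whp no non-zero vector is annihilated by all generators.
\end{lem}

\begin{proof}
Let $Y=\supp U$ and $s=|Y|$. Since $Y\subset\bigcup_i\sigma_i(Y)$, at least $s$ of the $ks$ values $\sigma_i(c)$, $c\in Y$, lie in $Y$. If $c\in Y$ and $\sigma_i(c)\notin Y$, then another cell of $Y$ has the same image under $\sigma_i$. Otherwise we would have $\mu(c)=(\sigma_i\mu)(\sigma_i(c))=0$ for all $\mu\in U$.

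Reveal the $ks$ values one by one. Call a value a repeat if it lies in $Y$ or equals an earlier value of the same map. By the above there are at least $s+(ks-s)/2\geq3s/2$ repeats. For a fixed set $Y$, each value is a repeat with conditional probability at most $2s/N$. The first claim therefore fails with probability at most
\[
\sum_{1\leq s\leq\varrho N}\binom Ns2^{ks}\Big(\frac{2s}N\Big)^{3s/2}\leq\sum_{1\leq s\leq\varrho N}\Big(e\,2^{k+3/2}\sqrt{s/N}\Big)^s,
\]
which tends to zero if $\varrho$ is small.

If $\sigma_i\mu=0$, then the restriction of $\sigma_i$ to $\supp\mu$ has no fiber of size one. For a given support of size $s=xN$, the probability $P_s$ of this event is $s!N^{-s}$ times the coefficient of $z^s$ in $(e^z-z)^N$. We evaluate at $z=\sqrt x$, and use that $e^z-z\leq e^{3z^2/4}$ on $[0,1]$ and $s!\leq e\sqrt s(s/e)^s$. This gives $P_s\leq e\sqrt s\,(e^{-1/4}\sqrt x)^s$. As $\binom Ns\leq\sqrt e\,(e^{1-x/2}/x)^s$, we find
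\[
\binom NsP_s^3\leq e^{7/2}s^{3/2}\big(e^{1/4}\sqrt{xe^{-x}}\big)^s\leq e^{7/2}s^{3/2}e^{-s/4}.
\]
The middle term tends to zero for fixed $s$. By dominated convergence, so does its sum over $s\geq1$.
\end{proof}

\noindent For $Y\subset C$, let $R(Y)$ be the largest invariant subspace whose elements vanish at every cell of $Y$. Note that $R(Y)=\bigcap_{c\in Y}R(c)$.

\begin{lem}\label{dim}
There is a sequence $D=D_N\to\infty$, $D\leq N$, such that whp every minimal non-nilpotent invariant subspace $U$ satisfies $\dim U/(U\cap R(c))>D$ for at least $\varrho N/2$ cells $c$.
\end{lem}

\begin{proof}
It suffices to prove this for each fixed $D$. By (P1) we can choose $\ell$ so that whp $k^D|w(C)|\leq\varrho N/2$ for all words of length $\ell$.

The subspace $\sum_i\sigma_iU$ is invariant and not nilpotent, so it equals $U$. Hence $|\supp U|>\varrho N$ and $U=\sum_{|w|=\ell}wU$. The proper invariant subspaces of $U$ are nilpotent, so their sum is proper as well. Choose $\mu\in wU$ outside this sum, with $|w|=\ell$. Then $\mu$ generates $U$ and is supported in $w(C)$.

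Suppose that $c\in\supp U$ and that $U/(U\cap R(c))$ has dimension at most $D$. This quotient is generated by $\mu$, so it is spanned by the vectors $u\mu$ with $|u|<D$. Evaluation at $c$ is a non-zero functional on it. Hence $c\in u(w(C))$ for one of these fewer than $k^D$ words $u$. This leaves at most $\varrho N/2$ such cells $c$.
\end{proof}

\noindent The \emph{height} of a cell $c$ is the least $s$ for which $\sigma_1^s(c)$ is periodic under $\sigma_1$. Let $h$ be the largest height, and let $H_j$ be the set of cells of height $h-j$. From now on we fix an integer $J\geq1$, which will tend to infinity at the very end. A sharper form of the last claim of the next lemma is in \cite{Ber2}.

\begin{lem}\label{crown}
Whp $h\geq2J$, the sets $H_0,\dots,H_{J-1}$ each have at most $\log^2N$ cells, and the $\sigma_1$-orbits of all their cells pass through the same cell of height $J$.
\end{lem}

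\begin{proof}
We use the following classical facts \cite{Kol}. If $r$ is the number of periodic cells, then $r/\sqrt N$ converges in law to a positive random variable. So we may assume that it lies in a fixed compact subset of $(0,\infty)$. Given $r$, the trees attached to the periodic cells are $r$ independent GW trees conditioned to have $N$ vertices in total. Without conditioning, their total size is $s$ with probability
\begin{equation}\label{borel}
\frac rs\cdot\frac{e^{-s}s^s}{s!}\prod_{i<r}\Big(1-\frac is\Big).
\end{equation}
This is $O(r^{-2})$ uniformly in $s$, and it is of order $1/N$ for $s=N$.

Without conditioning, the probability that a given generation has more than $\log^2N$ vertices and dies out within $J$ steps is at most $q_J^{\log^2N}$. This remains $o(1)$ after summing over $N$ generations and conditioning. The bound on $|H_j|$ follows.

Divide the trees into three groups of nearly equal size. By \eqref{borel}, the joint law of any two groups has bounded density with respect to the law of independent trees. If the first or last claim fails for the whole forest, then it fails for the union of some two groups, because failure is witnessed by a highest vertex and at most one other. So it suffices to treat independent trees. The number of their vertices of height $J$ tends to infinity in probability, and these vertices are the roots of independent GW trees. Since $1-q_s\sim2/s$, the largest height among these trees, and its distance to the second largest, tend to infinity in probability.
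\end{proof}

\noindent In the remaining lemmas we condition on $\sigma_1$. We may assume that it satisfies (P2) and lemma \ref{crown}, and that its preimage trees converge as in (P1). In lemmas \ref{explore} and \ref{seen} we condition on $\sigma_3,\dots,\sigma_k$ too, so that only $\sigma_2$ is random.

Call a cell $v$ \emph{visible} if $\{v\}=w^{-1}(H_j)$ for some word $w$ and some $j<J$. To \emph{query} a cell $c$ is to reveal the fiber $\sigma_2^{-1}(c)$. After the cells of a set $Q$ have been queried, $\sigma_2$ is a uniform map from $C\setminus\sigma_2^{-1}(Q)$ to $C\setminus Q$.

\begin{lem}\label{explore}
Let $n=n_N\to\infty$ with $n=o(N)$. There is a procedure that, with probability at least $1-\epsilon_J-o(1)$, makes $o(N)$ queries, reveals $o(N)$ values of $\sigma_2$, and finds $n$ visible cells that have not been queried. Here $\epsilon_J\to0$ as $J\to\infty$.
\end{lem}

\begin{proof}
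A cell is \emph{touched} if it lies in $H_0\cup\dots\cup H_{J-1}$ or has been met by the procedure.

First, for each $j<J$, we determine the sets $\sigma_2^{-s}(H_j)$ for $s=1,2,\dots$ until one has at most one element. While at most $N^{1/3}$ cells are touched, a query returns only untouched cells, in a Poisson(1) number, up to an error $O(N^{-2/3})$ in total variation. By \eqref{borel}, GW trees with $J\log^2N$ roots have fewer than $N^{1/3}$ vertices whp. So whp these searches agree with $J$ independent GW processes. From size $z\geq1$, such a process moves to size one with probability $ze^{-z}$, and to size zero with probability $e^{-z}$. Each search therefore ends in a single cell with probability at least $1/2$. Up to an error $e^{-J/18}+o(1)$, we obtain at least $J/3$ visible cells that have not been queried. We declare them \emph{active}.

Next we perform $n$ steps, depending on constants $\ell$ and $K$. In a step we deactivate an active cell $v$, and search breadth first through the sets $w^{-1}(\sigma_2^{-1}(v))$, for all words $w$ in $\sigma_1,\sigma_2$ with $|w|\leq\ell$. The step is abandoned as soon as it meets a cell that is already touched, or finds more than $K$ cells. If it is completed, we activate every cell that is the only element of such a set with $|w|=\ell$. These cells are visible and distinct, and they have not been queried. The $n$ steps inspect $O(n)$ fibers. By (P2) they whp touch at most $O(N^{1/3}+\sqrt{nN})=o(N)$ cells, and we give up if this bound is exceeded.

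During these steps a query returns an asymptotically Poisson(1) number of cells, sampled uniformly from a set of size $N-o(N)$. By (P1), the $\sigma_1$-preimage tree of depth $\ell$ of such a cell is asymptotically that of a GW tree. It meets a given set $Y$ only if its root lies in $\bigcup_{s\leq\ell}\sigma_1^s(Y)$. So with probability $1-o(1)$ it avoids the touched cells and the other trees of the same step. Hence, uniformly in the past, the number of cells activated in a step converges in law to a bounded variable $\xi$. This is the number obtained by the same search in the limit tree of (P1). As $K\to\infty$,
\[
\mathbb E\,\xi\to2^\ell q_1\cdots q_{\ell+1}.
\]
Since $q_s\to1$, we can fix $\ell$ and $K$, independently of $J$, with $\mathbb E\,\xi>4$.

Let $\xi'$ equal $\xi$ with probability $1/2$, and $0$ otherwise. For large $N$ the number of active cells dominates a random walk that starts at $\lceil J/3\rceil$ and has independent increments $\xi'-1$. These have mean greater than $1$. The probability that this walk ever reaches zero tends to $0$ as $J\to\infty$, and whp it exceeds $n$ after $n$ steps.
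\end{proof}

\noindent The invariant subspaces depend on all values of $\sigma_2$, so we cannot treat the visible cells as independent of them. The next proof overcomes this by changing the network without changing the subspaces that matter.

\begin{lem}\label{seen}
With probability at least $1-\epsilon_J-o(1)$, every non-nilpotent invariant subspace contains a vector $\mu$ with $\mu(H_j)\neq0$ for some $j<J$.
\end{lem}

\begin{proof}
Take $D$ from lemma \ref{dim}, and run the procedure with $n=\lceil N/\sqrt D\rceil$. Suppose it succeeds. Let $Q$ be the set of queried cells and $A$ the set of $n$ visible cells found. Reveal the set $A_1$ of cells of $A$ that have exactly one $\sigma_2$-preimage, and reveal the fibers over $A\setminus A_1$. Let $X$ be the set of cells whose image is still unknown. Whp $m:=|A_1|\geq n/3$ and $|X|=N-o(N)$. We condition on all of this information.

The set $S=\sigma_2^{-1}(A_1)$ consists of visible cells, and it is a uniform $m$-element subset of $X$. Given $S$, the values of $\sigma_2$ on $X\setminus S$ are independent and uniform in $C\setminus(Q\cup A)$. Let $\cN'$ be the network obtained by replacing the values of $\sigma_2$ on $S$ by new independent uniform elements of $C\setminus(Q\cup A)$. Then $\cN'$ is independent of $S$. Moreover, the generators of $\cN$ and $\cN'$ act identically on vectors that vanish on $S$. So for every $Y\supset S$, the space $R(Y)$ is the same for both networks. In particular, so is
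\[
\Phi=\sum_{c\in X\setminus S}\dim R(S)/R(S\cup\{c\}).
\]

We estimate $\Phi$ with $\cN'$ held fixed. For any set $Y$, the subspaces $R(Y\setminus\{c\})/R(Y)$, $c\in Y$, are linearly independent in $M/R(Y)$. Indeed, if $\mu_c\in R(Y\setminus\{c\})$ and $\sum_c\mu_c\in R(Y)$, then each $\mu_c$ also lies in $R(c)$. Their dimensions therefore add up to at most $N$. Summing over all $Y\subset X$ of size $m+1$ gives
\[
\mathbb E\,\Phi\leq N\binom{|X|}{m+1}\Big/\binom{|X|}{m}\leq\frac{N^2}m\leq3N\sqrt D.
\]
Hence $\Phi\leq ND^{3/4}$ whp.

Now suppose that $U$ is invariant and non-nilpotent, and that $\mu(H_j)=0$ for all $\mu\in U$ and $j<J$. We may take $U$ minimal. If $\{v\}=w^{-1}(H_j)$, then $\mu(v)=(w\mu)(H_j)=0$ for all $\mu\in U$. Thus $U\subset R(S)$, and $U/(U\cap R(c))$ embeds in $R(S)/R(S\cup\{c\})$ for every $c$. On the event of lemma \ref{dim} this gives $\Phi\geq(\varrho/2-o(1))ND$, which contradicts the previous bound.
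\end{proof}

\begin{lem}\label{bal}
Let $t\neq t'$ be cells determined by $\sigma_1$. Whp, in every balanced partition in which $t$ and $t'$ share a class, some class contains $B$.
\end{lem}

\begin{proof}
Write $\sim$ for the smallest balanced equivalence relation with $t\sim t'$. Put $s=\lfloor\log\log N\rfloor$, $I=\sigma_1^s(C)$ and $m=\lceil\sqrt{N|I|}\rceil$. By (P1) we have $|I|=o(m)$ and $m=o(N)$. By (P2) the fibers of $\sigma_1^s$ have at most $N^{1/4}$ cells.

Let $(u_j,u_j')$, $1\leq j\leq m$, be independent uniform pairs of cells. We use them to generate part of $\sigma_2$. Start a queue with the pair $(t,t')$. At step $j$, remove a pair $(c,c')$ and set $\sigma_2(c)=u_j$ and $\sigma_2(c')=u_j'$. Then append $(u_j,u_j')$ and $(\sigma_1(u_j),\sigma_1(u_j'))$, provided that these four cells are distinct, lie outside $I$, and have never been in the queue. By (P2) the proviso fails with conditional probability $o(1)$. (The fixed points of $\sigma_1$ lie in $I$.) So whp the queue never empties, and $u_j\sim u_j'$ for all $j$.

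Form the graph on $I$ with the $m$ edges $\{\sigma_1^s(u_j),\sigma_1^s(u_j')\}$, and give $c\in I$ the weight $|\sigma_1^{-s}(c)|/N$. If no component has weight at least $0.9$, then some union of components has weight between $0.1$ and $0.9$. An edge leaves a given set of such weight with probability at least $0.18$. So this happens with probability at most $2^{|I|}0.82^m=o(1)$. Whp there is therefore a component $G$ of weight at least $0.9$. It lies in one class of $\sim$, and $|G|\geq0.9N^{3/4}$.

For $i\geq2$, the values of $\sigma_i$ on $G\setminus\{t,t'\}$ are still independent and uniform, so whp $\sigma_i(G)$ meets $G$. For $i=1$, let $G'=\sigma_1^{-s}(G)$. By (P2), $|\sigma_1^{-1}(C\setminus G')|\leq\sqrt{0.3}\,N<|G'|$. Hence $\sigma_1(G')$ meets $G'$, and so $\sigma_1(G)$ meets $G$. The class that contains $G$ is thus mapped into itself by every generator. It is a block, so it contains $B$.
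\end{proof}

\begin{proof}[Proof of theorem \ref{rep}]
Assume the conclusions of lemmas \ref{crown} and \ref{seen}. Let $t_J$ be the cell of height $J$ from lemma \ref{crown}, and put $t_s=\sigma_1^{J-s}(t_J)$ for $1\leq s\leq J$. Let $\iota$ be the idempotent power of $\sigma_1$, which fixes exactly the periodic cells. For $j<J$, the map $\sigma_1^{h-1-j}$ sends $H_i$ to $t_{1+j-i}$ if $i\leq j$, and it sends all other cells to periodic cells. Therefore
\begin{equation}\label{top}
(1-\iota)\,\sigma_1^{h-1-j}\mu=\sum_{i\leq j}\mu(H_i)\,(1-\iota)\,\delta_{t_{1+j-i}}.
\end{equation}
Let $U$ be invariant and non-nilpotent, and let $j$ be the least index for which $\mu(H_j)\neq0$ for some $\mu\in U$. Then \eqref{top} shows that $\delta_{t_1}-\delta_{\iota(t_1)}\in U$. The relation $\delta_c-\delta_d\in U$ defines a balanced partition. By lemma \ref{bal}, applied to $t_1$ and $\iota(t_1)$, it follows that $M_0\subset U$.

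So the first claim fails with probability at most $\epsilon_J+o(1)$, and $J$ was arbitrary. A non-zero nilpotent subspace contains a non-zero vector that is annihilated by all generators. The second claim thus follows from lemma \ref{supp}.
\end{proof}

\begin{remk}\label{sync}
Theorem \ref{rep} implies that whp $\Sigma$ contains a constant map, for every $k\geq2$. Let $\tau\in\Sigma$ have minimal rank. The vectors $\sum_{c\in Y}\delta_c$, where $Y$ is the image of an element of minimal rank, span a non-nilpotent invariant subspace. Each $Y$ meets each non-empty fiber of $\tau$ exactly once, so all vectors in this subspace give these fibers equal mass. The subspace contains $M_0$, so $\tau$ is constant on $B$. By minimality it has rank one. \hfill$\triangle$
\end{remk}

\section{Admissible vector fields}
From here on we take $M$ to be a complex vector space. The arguments of this section are deterministic.

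\begin{defi}
A network with a core is \emph{monolithic} if every non-zero invariant subspace of $M$ contains $M_0$. We say that its \emph{core is monolithic} if this holds for the subspaces supported in $B$.
\end{defi}

\noindent By theorems \ref{cd} and \ref{rep}, a network with $k\geq3$ is whp tame and monolithic.

\begin{thr}\label{fields}
Let $\cN$ be monolithic with $|B|>N/2+1$. A smooth family of vector fields $F$ on $V^C$ is admissible if and only if
\begin{enumerate}
\item each $F_c$ depends only on $\la$ and the cells upstream of $c$, and
\item $F$ agrees on $\syn_B$ with an admissible family of $\cN/B$.
\end{enumerate}
In particular, the admissible vector fields of a monolithic core with $|B|>2$ are all the smooth vector fields on $V^B$ that are tangent to the diagonal.
\end{thr}

\noindent To prove this we first describe the linear maps. Let $\mathcal A\subset\End(M)$ be the span of $\Sigma$, and let $\mathcal I\subset\mathcal A$ be the ideal of elements whose image lies in $M_0$.

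\begin{lem}\label{ideal}
Let $|B|>N/2+1$. If the core is monolithic, then every endomorphism of $M_0$ is the restriction of an element of $\mathcal I$. If the network is monolithic, then $\mathcal I=\Hom(M,M_0)$.
\end{lem}

\begin{proof}
The space $M_0$ is irreducible, so $\mathcal A$ restricts onto $\End(M_0)$ by Burnside's theorem. Suppose that $\mathcal IM_0=0$. Then $M_0$ is an irreducible representation of $\mathcal A/\mathcal I$, and hence a composition factor of its faithful representation $M/M_0$. This is impossible, as $\dim M_0>\dim M/M_0$. So $\mathcal I$ restricts to a non-zero ideal of $\End(M_0)$, which is all of it.

Next, $\mathcal I\subset\Hom(M,M_0)$ is closed under composition on the left with $\End(M_0)$. It therefore consists of all maps that vanish on the common kernel of its elements. This kernel is invariant and does not contain $M_0$. In a monolithic network it is zero.
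\end{proof}

\begin{proof}[Proof of theorem \ref{fields}]
The conditions are clearly necessary. For the converse, we may subtract an admissible family and assume that $F$ vanishes on $\syn_B$. Fix $b_0\in B$. Since $B\subset\Sigma(c)$, Hadamard's lemma gives
\[
F_c(x,\la)=\sum_{b\in B}g_{c,b}\big((x_{\sigma(c)})_{\sigma},\la\big)\,(x_b-x_{b_0})
\]
with smooth $g_{c,b}:V^\Sigma\times\R\to\End(V)$. By lemma \ref{ideal}, the map that sends $\delta_c$ to $\delta_b-\delta_{b_0}$ and all other basis vectors to zero has the form $\sum_\sigma a^{c,b}_\sigma\sigma$. Taking real parts, we may assume the coefficients are real. Then $\sum_\sigma a^{c,b}_\sigma x_{\sigma(d)}$ equals $x_b-x_{b_0}$ if $d=c$, and it vanishes otherwise. Hence $F=\gamma_f$ for
\[
f(X,\la)=\sum_{c\in C}\sum_{b\in B}g_{c,b}(X,\la)\sum_{\sigma\in\Sigma}a^{c,b}_\sigma X_\sigma .
\]
The last statement is the case $C=B$.
\end{proof}

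\section{Generic bifurcations}
We place a synchronous steady state at the origin, so that $f(0,0)=0$. A statement holds \emph{generically} if it is true whenever the $3$-jet of $f$ avoids a semi-algebraic set of codimension at least two among such jets. By Thom's transversality theorem it then holds at all synchronous steady states, for a residual set of $f$.

We write $(A_\sigma x)_c=x_{\sigma(c)}$ and $L=D_x\gamma_f(0,0)=\sum_\sigma a_\sigma A_\sigma$, with $a_\sigma\in\End(V)$. Let $L^\perp$ be the map that $L$ induces on $V^C/\syn_B$. Note that $A_\sigma$ is the transpose of the action of $\sigma$ on $M$, and that $\syn_B$ is the annihilator of $M_0$.

\begin{thr}\label{dich}
Let $\cN$ be tame with a monolithic core. Generically one of the following holds.
\begin{enumerate}
\item $L^\perp$ is hyperbolic, and all solutions that stay near the origin for all time lie in $\syn_B$.
\item $L|_{\syn_B}$ is hyperbolic, and a non-degenerate transcritical or Hopf bifurcation occurs, at a simple eigenvalue or pair of eigenvalues. The critical eigenvector $v$ has $v_c\neq v_d$ for all distinct $c,d\in B$. If $\cN$ is monolithic, this holds for all distinct $c,d\in C$.
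\end{enumerate}
\end{thr}

\begin{proof}
By lemma \ref{ideal}, we can change $L^\perp$ arbitrarily without changing $L|_{\syn_B}$. Non-hyperbolicity of either map is a condition of positive codimension, as we can add multiples of the identity. So generically one of the two is hyperbolic. If $L^\perp$ is hyperbolic, then a center manifold of the system on $\syn_B$ is a center manifold of the whole system. This is case 1.

Otherwise, $L^\perp$ generically has only a simple zero eigenvalue or a simple imaginary pair on the imaginary axis. The synchronous steady state persists. The equations of the core form a closed subsystem with the same critical eigenvalues, so the non-degeneracy conditions may be checked there. Let $\psi$ be the left critical eigenvector, with $\psi(v)=1$. It vanishes on $\syn_B$. By theorem \ref{fields} the vector fields
\[
\la\operatorname{Re}(\psi(x)v),\qquad \psi(x)^2v\ \ \text{(zero eigenvalue)},\qquad |\psi(x)|^2\operatorname{Re}(\psi(x)v)\ \ \text{(imaginary pair)}
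\]
are admissible for the core. They are induced by homogeneous response functions of degree two or three, so adding them does not change $L$. It does change the crossing speed, the quadratic coefficient and the first Lyapunov coefficient, respectively. These quantities are therefore generically non-zero.

Finally, let $c\neq d$ be as in the theorem and suppose that $v_c=v_d$. As $v$ is not constant on $B$, theorem \ref{fields} provides a linear admissible map $E$ with $(Ev)_c\neq(Ev)_d$. For small $t$, the map $(1+tE)L(1+tE)^{-1}$ is admissible and has critical eigenvector $v+tEv$. So the condition $v_c=v_d$ is nowhere dense in the critical hypersurface.
\end{proof}

\noindent We now take $V=\R$ and include the bifurcations within $\syn_B$. This requires some terminology.

For a ring $Z=\{c_j\}_{j\in\Z/n\Z}$ with $c_{j+1}=\sigma_{i_j}(c_j)$, the cyclic sequence $(i_j)$ is a power $u^m$ of a primitive word $u$, defined up to rotation. We call $u^m$ the \emph{word of the ring}. For a transient cell $c$, let $d(c)$ be the largest number of plain cells in a sequence $c,\sigma_{i}(c),\sigma_{i'}\sigma_{i}(c),\dots$. A \emph{hanging tree} is the set $T$ of all cells downstream of a root $c_0$, provided that the arrows within $T$ form a tree. Its cells are plain.

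If $\sum_\sigma a_\sigma\neq0$, there is a unique synchronous branch near the origin. We then translate this branch to $x=0$, so that $f(0,\la)=0$.

\begin{thr}\label{four}
Let $\cN$ be tame with a monolithic core, let $k\geq2$ and $V=\R$, and suppose that $L$ is singular. Generically exactly one of the following describes the steady states near the origin.
\begin{enumerate}
\item[\rm I.] They form a fully synchronous saddle node.
\item[\rm II.] They form the transcritical bifurcation of theorem \ref{dich}. On its non-trivial branch $|x_c-x_d|\asymp|\la|$ for all distinct $c,d\in B$, and for all distinct $c,d\in C$ if $\cN$ is monolithic.
\item[\rm III.] For some primitive word $u$ and some $\zeta=\pm1$, each ring with word $u^m$ and $\zeta^m=1$ undergoes a non-degenerate transcritical ($\zeta=1$) or pitchfork ($\zeta=-1$) bifurcation. The steady states correspond bijectively to the choices of one steady state in each of these rings. Cells not downstream of these rings stay at zero.
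\item[\rm IV.] (Cascade.) We have $a_{\id}=0$, the core stays at zero, and all steady states satisfy
\begin{equation}\label{upper}
|x_c|=O\big(|\la|^{2^{1-d(c)}}\big)\qquad(c\notin B).
\end{equation}
Let $T$ be a hanging tree, and suppose that $T$ is a path or that $a_{\sigma_1},\dots,a_{\sigma_k}$ have the same sign. Then there is a branch that vanishes outside $T$ and has $|x_c|\asymp|\la|^{2^{-j}}$ for all $c\in T$ at distance $j$ from the root.
\end{enumerate}
\end{thr}

\noindent The next lemma describes the equations of a ring.

\begin{lem}\label{ring}
Let $Z$ be a ring with word $u^m$, let $p=|u|$, and set all other cells upstream of $Z$ to zero. As $f$ ranges over the response functions with $f(0,\la)=0$, the equations of $Z$ range over all smooth families on $\R^Z$ that vanish at $0$ and commute with the rotation $c_j\mapsto c_{j+p}$.
\end{lem}

\begin{proof}
A word keeps $c_j$ in $Z$ exactly when it follows the labels of the ring from $c_j$. This gives the symmetry. Conversely, let $G$ be such a family, and let $w_{j,s}$ be the word that follows the ring from $c_j$ for $s$ steps. Since $u$ is primitive, for $s\geq p$ this word keeps $c_{j'}$ in $Z$ if and only if $j'\equiv j \bmod p$. Define $f$ as $\sum_{j=0}^{p-1}G_j$, where in $G_j$ the variable $x_{c_{j+s}}$ is replaced by $X_{w_{j,s}}$ for $n\leq s<2n$. At $c_{j'}$ only the term with $j\equiv j'$ survives, and by symmetry it equals $G_{j'}$.
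\end{proof}

\begin{proof}[Proof of theorem \ref{four}]
If $L^\perp$ is singular, then theorem \ref{dich} gives type II. Otherwise that theorem allows us to restrict to $\syn_B$. There $L$ is block triangular. Its diagonal blocks are $\sum_\sigma a_\sigma$ for the core, $a_{\id}$ for each plain cell, and one block for each ring.

The block of a ring with word $u^m$ splits over $\C$ into the $p$-dimensional spaces $E_{u,\zeta}=\{x_{c_{j+p}}=\zeta x_{c_j}\}$, where $\zeta^m=1$. The action on $E_{u,\zeta}$ depends only on $u$ and $\zeta$. By lemma \ref{ring}, the linear admissible maps act on it as all real $p\times p$ matrices if $\zeta=\pm1$, and as all complex ones otherwise.

We claim that the real irreducible representations obtained in this way from different pairs $(u,\{\zeta,\bar\zeta\})$, together with the two scalar ones, are pairwise non-isomorphic. The word $u$ has $\zeta$ as its only non-zero eigenvalue on $E_{u,\zeta}$. It acts nilpotently on the spaces of other primitive words, and as zero on a plain cell. On the core every generator acts as $1$, which is not the case on any $E_{u,\zeta}$ because $k\geq2$. This proves the claim.

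By Wedderburn's theorem, $L$ can thus be prescribed independently on these representations. Singular complex matrices have real codimension two, and so do real matrices with a multiple zero eigenvalue. Generically, then, exactly one of the representations is critical, it is real, and its zero eigenvalue is simple. We solve the equations block by block, from upstream to downstream. A non-critical block is solved uniquely by the implicit function theorem.

If $\sum_\sigma a_\sigma=0$, then the scalar equation $f(x,\dots,x,\la)=0$ generically has a saddle node. By uniqueness all other cells follow synchronously. This is type I.

Suppose that $E_{u,\zeta}$ is critical. No ring is upstream of another, so all inputs to a critical ring from outside it are zero. Its equations have a simple zero eigenvalue and a trivial branch, and the rotation acts on the kernel by $\zeta$. Let $v$ and $\psi$ be the right and left null vectors. By lemma \ref{ring} we can add multiples of $\la\psi(x)v$, and of $\psi(x)^2v$ if $\zeta=1$ or $\psi(x)^3v$ if $\zeta=-1$, without changing $L$. So the transcritical or pitchfork bifurcation is generically non-degenerate. This is type III.

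Finally, let $a_{\id}=0$ be critical. Let $c$ be plain, and let $y$ denote the states of the other cells upstream of $c$. The equation of $c$ is
\begin{equation}\label{plain}
0=\kappa\la x_c+\chi x_c^2+\sum_{\sigma\neq\id}a_\sigma x_{\sigma(c)}+O\big(|x_c|(|x_c|+|\la|)^2+|y|(|x_c|+|y|+|\la|)\big).
\end{equation}
Generically the Taylor coefficients $\kappa$, $\chi$ and $a_{\sigma_1},\dots,a_{\sigma_k}$ are non-zero. Then \eqref{plain} gives $|x_c|=O(|\la|+|y|^{1/2})$. The state of a ring is $O(|y|)$, where $y$ denotes its inputs. Starting from $x|_B=0$, induction gives \eqref{upper}.

Let $T$ be a hanging tree. Its complement is a block, on which we take $x=0$. For the root, \eqref{plain} has the solution $x_{c_0}=-\kappa\la/\chi+O(\la^2)$, whose sign we can select by the sign of $\la$. Let $c\in T$ have parent $c'=\sigma_i(c)$, and suppose that the solution has been constructed upstream of $c$. The only element of $\Sigma$ that maps $c$ to $c'$ is $\sigma_i$. The other entries of $y$ are $o(|x_{c'}|)$, and $\la=O(|x_{c'}|)$. Substituting $x_c=|x_{c'}|^{1/2}z$ turns \eqref{plain} into
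\[
\chi z^2+a_{\sigma_i}\operatorname{sign}(x_{c'})+o(1)=0,
\]
where the error is small in $C^1$ for bounded $z$. If $\chi a_{\sigma_i}x_{c'}<0$, there are two simple roots, of opposite signs. Under either hypothesis on $T$, all children of a cell require the same sign of it. So we can choose the signs successively, which gives the branch.
\end{proof}

\noindent By theorem \ref{cd} there are no rings with probability tending to $1-\eta$, which is about $0.82$ for $k=3$. In that case only types I, II and IV occur, and all branches of the cascade can be listed by the algorithm of \cite{GNR}. It remains to determine the strength of the amplification.

\begin{cor}\label{expo}
Let $k\geq3$ and $\epsilon>0$. Whp, in every generic cascade all steady states satisfy $|x|=O(|\la|^{\theta_0})$ with $\theta_0=N^{-\alpha-\epsilon}$, and some branch has $|x|\asymp|\la|^\theta$ with $\theta\leq N^{-\beta+\epsilon}$. If the $a_{\sigma_i}$ have the same sign, then some branch has $\theta\leq N^{-\alpha+\epsilon}$.
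\end{cor}

\begin{proof}
Erasing loops shows that $d(c)-1$ is at most the length of the longest path of transient cells. The first claim follows from \eqref{upper} and theorem \ref{cd}.

For the others, fix a small $\epsilon'>0$. By theorem \ref{four} it suffices to find whp a hanging path of length $j_1$ and a hanging tree of height at least $j_2$, where
\[
j_1=\Big\lfloor\frac{(1-\epsilon')\log N}{k-\log k}\Big\rfloor,\qquad j_2=\Big\lfloor\frac{(1-\epsilon')\log N}{\log(1/\eta)}\Big\rfloor.
\]
A Galton--Watson tree with Poisson($k$) offspring is a path of length $j_1$ with probability $e^{-k}(ke^{-k})^{j_1}$. Conditioned on being finite, it has Poisson($\eta$) offspring. Its size then has an exponential tail, and its height is at least $j_2$ with probability of order $\eta^{j_2}$, see \cite{AN}. So each of the two desired shapes occurs, with at most $\log^2N$ vertices, with probability at least a constant times $N^{-1+\epsilon'}$.

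Now explore the cells downstream of $\lceil N^{1-\epsilon'/2}\rceil$ untouched cells in turn, by revealing fibers. Abandon an attempt when it meets a touched cell or exceeds $\log^2N$ cells. By (P2), whp at most $N^{1-\epsilon'/3}$ cells are ever touched. Until that bound is exceeded, a fiber consists of exactly $r\leq\log^2N$ untouched cells with conditional probability $(1+O(N^{-\epsilon'/3}))^{r+1}e^{-1}/r!$. Each attempt therefore produces any given tree of the allowed size with $1+o(1)$ times its Galton--Watson probability. Both shapes are thus found whp.
\end{proof}

\noindent Together with theorems \ref{cd} and \ref{rep}, the results of the last two sections prove theorem \ref{main0}.

\section{Example: Networks with two types of input}
For $k=2$ we have $\nu=0.7968\ldots$, and nilpotent subspaces do occur. The simplest source is a pair of distinct cells with the same two inputs, which we call \emph{twins}. Twins in the core give an additional invariant synchrony space. So the next theorem shows that theorem \ref{main0} needs the assumption $k\geq3$. It also completes the proof of theorem \ref{main1}. A partition of the core is called trivial if it has one class or only singletons.

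\begin{thr}\label{two}
Let $k=2$. Over any fixed field, the probability that $M_0$ is irreducible tends to $\sqrt{1-\nu^2}\approx0.604$, and so does the probability that the core is monolithic. The probability that the core has only trivial balanced partitions tends to $e^{-\nu^2/2}\approx0.728$.
\end{thr}

\begin{proof}
Let $\mathcal G$ be the bipartite multigraph on two copies of $C$ that has, for each $c\in B$, an edge from $\sigma_1(c)$ in the first copy to $\sigma_2(c)$ in the second. Alternating signs along a cycle of $\mathcal G$ give a vector in $M_0$ that is annihilated by both generators. Conversely, if a non-zero vector supported in $B$ is annihilated by both, then the edges in its support form a graph without leaves. By theorem \ref{rep}, whp each of the first two properties is equivalent to $\mathcal G$ being a forest.

For a non-trivial balanced partition of $B$, the differences $\delta_c-\delta_d$ within classes span a proper non-zero invariant subspace of $M_0$. Whp it is nilpotent. Take two distinct cells in one class, and apply a longest word that does not merge them. The result is a pair of twins. Conversely, twins give a non-trivial balanced partition. So whp the third property is equivalent to $\mathcal G$ having no double edge.

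Explore $\Sigma(1)\supset B$ breadth first, revealing the edge $(\sigma_1(c),\sigma_2(c))$ of each cell in turn. These edges form an initial segment of a sequence of independent uniform edges. By theorem \ref{cd}, whp the transient cells of $\Sigma(1)$ lie within distance $(1+o(1))\log N/\log(1/\eta)$ of cell $1$. Since $\alpha<0.78$ for $k=2$, they are among the first $N^{0.8}$ cells explored. In particular, the segment has $(\nu+o(1))N$ edges.

Fix $\rho<1$, and consider the first $\lfloor\rho N\rfloor$ edges of the sequence. The expected number of cycles of length $2j$ is at most $\rho^{2j}/2j$, and converges to this value. By the method of moments, the cycle counts converge to independent Poisson variables with these means. So the probability of having no cycle tends to
\[
\exp\Big(-\sum_{j\geq1}\frac{\rho^{2j}}{2j}\Big)=\sqrt{1-\rho^2},
\]
and that of having no double edge tends to $e^{-\rho^2/2}$. By exchangeability, the expected number of cycles through one of the first $N^{0.8}$ edges is $O(N^{-0.2})$. The transient cells can therefore be ignored. Letting $\rho$ tend to $\nu$ from both sides proves the theorem.
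\end{proof}

\noindent Thus theorems \ref{dich} and \ref{four} apply to about $60\%$ of all large networks with two types of input. In the others, $a_{\id}$ is also an eigenvalue of $L^\perp$, and we leave their cascades undetermined.

\end{document}
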